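\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\BB}{\mathbf B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Non-stable $K_1$-functors over regular rings]{Homotopy invariance of non-stable $K_1$-functors over arbitrary regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular Noetherian ring, possibly of mixed characteristic and ramified, and let $G$ be a reductive $R$-group scheme of isotropic rank $\ge2$. We prove that $K_1^G(R)=K_1^G(R[X_1,\ldots,X_n])$ for all $n$. We also show that, over any commutative ring $A$, being elementary is an \'etale-local condition on $g\in G(A[X])$ with $g(0)=1$.
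\end{abstract}

\maketitle

\section{Introduction}

Consider a reductive group scheme $G$ over a commutative ring $A$. Following~\cite{St14}, we say that $G$ satisfies {\bf(E)} if it has a strictly proper parabolic subgroup, and every non-trivial semisimple normal subgroup of $G_{A_m}$ contains $(\mathbf G_m)^2$, for each maximal ideal $m$. The unipotent radicals of two opposite strictly proper parabolic subgroups then generate a normal subgroup $E(A)$ of $G(A)$, independent of all choices~\cite{PS}. Its elements are called elementary, and $K_1^G=G/E$ is the non-stable $K_1$-functor of $G$.

The stable functor $K_1$ is homotopy invariant on every regular ring. For $K_1^G$ the question goes back to A.~Suslin~\cite{Su}, T.~Vorst~\cite{V} and E.~Abe~\cite{A}, who treated split groups. A.~Stavrova proved invariance for groups defined over a field $k$, first on polynomial rings over $k$ and then, for perfect $k$, on regular $k$-algebras~\cite[Theorems 1.2, 1.3]{St14}. She later allowed any group of isotropic rank $\ge2$ over a regular ring containing a field~\cite{St22}. In mixed characteristic she settled split groups over Dedekind domains, over unramified regular rings, and over rings essentially smooth over a Dedekind domain with perfect residue fields~\cite{St20}. These theorems leave out non-split groups in mixed characteristic, and rings such as $\ZZ_p[[x,y,z]]/(p-xyz)$. The purpose of this paper is to remove both restrictions.

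We begin with an \'etale version of Suslin's local-global principle, which needs no regularity.

\begin{thm}\label{th:etale}
Let $G$ satisfy {\bf(E)} over a commutative ring $A$, and let $g\in G(A[X])$ satisfy $g(0)=1$. If $g\in E(A_m^{sh}[X])$ for the strict henselization $A_m^{sh}$ at every maximal ideal $m$, then $g\in E(A[X])$.
\end{thm}

Our main result is the following.

\begin{thm}\label{th:main}
Let $R$ be any regular Noetherian ring, and let $G$ be a reductive $R$-group scheme satisfying {\bf(E)}. Then
$$G(R[X_1,\ldots,X_n])=G(R)\,E(R[X_1,\ldots,X_n])\qquad\text{for all }n\ge1 .$$
Equivalently, $K_1^G(R)\cong K_1^G(R[X_1,\ldots,X_n])$.
\end{thm}

Neither hypothesis can be omitted. The statement fails for $\mathrm{SL}_2$ over a field when $n=2$~\cite{C}, and for $\mathrm{GL}_3$ over the dual numbers, as the determinant shows.

\begin{cor}\label{cor}
In this situation $K_1^G(R)$ is the Karoubi--Villamayor group $KV_1^G(R)$. If $R$ is local and $G$ is semisimple and simply connected, then also $K_1^G(R)\cong K_1^G(R[X,X^{-1}])$.
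\end{cor}

The earlier proofs in higher dimension use presentation lemmas for smooth algebras, which do not apply to a general $R$. We argue differently. Theorem~\ref{th:etale} reduces the problem to split groups. After adjoining a variable, it then suffices to lift a given element to a polynomial ring over $\ZZ$. Demazure schemes provide compatible lifts locally on a Berkovich space, and the difficulty is to glue them. We do this with a general local-to-global theorem for seminormed rings (\S\ref{sec:adm}), which does not use resolution of singularities.

Several ingredients are borrowed. The dilation trick is Quillen's~\cite{Q}, and free simplicial resolutions are used as in~\cite{Ke}. An invariant extended from smooth algebras is compared with its localization at valuations in~\cite{EM}. The additive prototype of \S\ref{sec:lift} is the acyclicity of topologically nilpotent functions on polydiscs~\cite{vdP}, which is related to homotopy invariance in~\cite{KST}. Section~\ref{sec:adm} uses graded reductions~\cite{Te}, a form of MacLane's key polynomials~\cite{ML}, and the idea of avoiding defect by means of ultraproducts, as in~\cite{JK}.

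We do not prove the companion statement that $K_1^G(R)$ embeds into $K_1^G$ of the fraction field for every regular local ring $R$.

\section{Elementary subgroup and \'etale localization}

\subsection{Known properties}
Let $G$ satisfy {\bf(E)} over $A$. This condition is stable under base change. The functor $E$ preserves surjections and filtered colimits. We use the following results of~\cite{St14}. In (K3)--(K5) we assume that $G$ comes by base change from a group satisfying {\bf(E)} over a local ring. This supplies the parabolic subgroup of relative rank $\ge2$ required there.

\begin{itemize}
\item[(K1)] (Lemma 2.2.) If $g\in G(A[T])$, $g(0)=1$, and $g\in E(A_m[T])$ for all maximal $m$, then $g\in E(A[T])$.
\item[(K2)] (Theorem 1.1.) Classes in $K_1^G(A[x])$ and $K_1^G(A[x^{-1}])$ that agree over $A[x^{\pm1}]$ come from one class in $K_1^G(A)$.
\item[(K3)] (Lemma 2.3.) If $aA+bA=A$, then $E(A_{ab})=E(A_a)E(A_b)$.
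\item[(K4)] (Lemmas 2.4, 4.1.) If $e\in E(A_c[T])$ and $e(0)=1$, then for large $M$ the element $e(c^MT)$ lifts to an element of $E(A[T])$ equal to $1$ at $T=0$.
\item[(K5)] (Corollary 3.5.) Let $A\to A'$ be \'etale, let $f\in A$ be non-nilpotent in $A'$, and let $A/f\cong A'/f$. Then a class in $K_1^G(A_f)$ that vanishes over $A'_f$ comes from $K_1^G(A)$.
\end{itemize}

Since $G$ is affine and finitely presented, (K4) also holds with $G$ in place of $E$, and two such lifts agree after a further substitution $T\mapsto c^MT$; cf.~\cite[Lemma 1]{Q}.

\begin{lem}\label{lem:monic}
Let $f\in A[x]$ be monic, $u=x^{-1}$, and $f^*=u^{\deg f}f\in A[u]$. If $g_+\in G(A[x])$ and $g_-\in G(A[u]_{f^*})$ have the same class over $A[x]_{xf}$, then both classes come from the class of $g_-|_{u=0}$ in $K_1^G(A)$.
\end{lem}
\begin{proof}
By (K3), $g_+^{-1}g_-=e_1e_2$ with $e_1\in E(A[u]_u)$ and $e_2\in E(A[u]_{f^*})$. Then $g_+e_1$ and $g_-e_2^{-1}$ glue to an element of $G(A[u])$. Apply (K2) and set $u=0$.
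\end{proof}

\subsection{Proof of Theorem~\ref{th:etale}}
By (K1) we may assume that $A$ is local, with residue field $k$. Then $g=g(T)$ becomes elementary over a standard \'etale algebra $A'=(A[x]/f)_c$ with $A'\otimes_Ak\ne0$. Here $f$ is monic of degree $n$, and $f'$ is invertible in $A'$.

Let $\theta\in A'$ be the class of $x$, and write $f=(x-\theta)f_1$ in $A'[x]$. The \'etale map $A[x]_c\to A'[x]_{cf_1}$ is an isomorphism modulo $f$, because $f_1(\theta)=f'(\theta)$ is a unit. By (K5), the class of $g(T_1+T_2/f)$ over $A[x]_{cf}[T_1,T_2]$ comes from some $\xi\in G(A[x]_c[T_1,T_2])$.

For large $M$, the element $\xi(T_1,c^MT_2)\xi(T_1,0)^{-1}$ lifts to $\eta\in G(A[x,T_1,T_2])$ with $\eta(T_1,0)=1$. After increasing $M$, by (K4), $\eta$ has the same class over $A[x]_f[T_1,T_2]$ as $g(T_1+c^MT_2/f)g(T_1)^{-1}$. Given $a=\alpha c^M+\beta f\in A[x]$, substitute $T_1=\beta T$ and $T_2=\alpha T$. We find that the class of $g(aT/f)$ comes from $A[x,T]$.

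We can choose $a$ monic of degree $n-1$. Indeed, $c^M\ne0$ in $k[x]/f$, so for some $j$ the remainder of $x^jc^M$ modulo $f$ has a unit coefficient at $x^{n-1}$. Then $a/f\in uA[u]_{f^*}$, and Lemma~\ref{lem:monic} over $A[T]$ shows that $g(aT/f)$ is elementary over $A[x,T]_{xf}$. Substituting $T\mapsto fT/a$, we see that $g(T)$ is elementary over $A[x,T]_{xaf}$. Lemma~\ref{lem:monic}, applied to $af$, $g_+=1$ and $g_-=g$, now gives $g\in E(A[T])$.\qed

\section{Supplementary lemmas}

In \S\S3--5, $G\subseteq\mathrm{SL}_N$ is a split simply connected almost simple group over $\ZZ$ of rank $\ge2$. We write $G(B,J)$ for the congruence subgroup of the ideal generated by $J$.

\subsection{Factorization of Laurent polynomials}

\begin{lem}\label{lem:birk}
Let $B$ be a Noetherian domain, $J$ an ideal in its Jacobson radical, and $H\subseteq\mathrm{GL}_{N,B}$ a closed reductive subgroup. Every $\gamma\in H(B[z^{\pm1}],J)$ is uniquely a product $\gamma_+\gamma_-$ with $\gamma_+\in H(B[z],J)$, $\gamma_+(0)=1$, and $\gamma_-\in H(B[z^{-1}],J)$.
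\end{lem}
\begin{proof}
The vector bundle on $\mathbb P^1_B$ glued by $\gamma$ is trivial on the closed fibres. By cohomology and base change it is pulled back from $B$. It is free along $z=0$, hence trivial. This gives a factorization in $\mathrm{GL}_N$ with $\gamma_+(0)=1$. Such a factorization is unique over any ring, so $\gamma_\pm\equiv1$ modulo $J$. Over the fraction field of $B$, the maps $\gamma_+^{-1}$ and $\gamma_-$ glue to a map from $\mathbb P^1$ to the affine variety $\mathrm{GL}_N/H$. This map is constant, so $\gamma_\pm$ lie in $H$.
\end{proof}

\begin{lem}\label{lem:split}
Let $B$ be a Noetherian domain, $\epsilon\in B$ a non-unit, $k\ge0$, and $\gamma\in G(B[z^{\pm1}],\epsilon)$. Write $\gamma=\gamma_+\gamma_-$ over $B'=(1+\epsilon B)^{-1}B$. There are $M\ge1$ and $b_0\in1+\epsilon^MB$ such that, for every multiple $b$ of $b_0$ in $1+\epsilon^MB$,
$$\gamma_1:=\gamma_+(bz)\in G(B[z],\epsilon),\qquad \gamma_2:=\gamma_1^{-1}\gamma\in G(B[z^{-1},\epsilon^kz],\epsilon).$$
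\end{lem}
\begin{proof}
Let $d$ bound the degrees of $\gamma_+^{\pm1}$, and put $M=2kd+1$. Choose $b_0\in1+\epsilon B$ such that $b_0(\gamma_+-1)$ has entries in $\epsilon B[z]$. Passing to a multiple, assume $b_0\equiv1$ modulo $\epsilon^M$. The first assertion follows, since $\gamma_+(0)=1$.

The matrix $\gamma_1^{-1}\gamma_+$ has degree $\le2d$ and is congruent to $1$ modulo $\epsilon^M$. Hence $\gamma_2-1$ has entries in $\epsilon B'[z^{-1},\epsilon^kz]$. These entries also lie in $B[z^{\pm1}]$, and $\epsilon^jB'\cap B=\epsilon^jB$ for all $j$.
\end{proof}

If $B=B_0[T]$, $\epsilon\in B_0$ and $\gamma|_{T=0}=1$, uniqueness gives $\gamma_1|_{T=0}=\gamma_2|_{T=0}=1$.

\subsection{Free resolutions}
A \emph{rng} is a commutative ring that need not have a unit. For a rng $I$ put
$$\Gamma(I)=G\bigl(\ZZ\oplus TI[T],\,TI[T]\bigr).$$
If $I$ is a ring, this is $\{g\in G(I[T]):g(0)=1\}$.

Let $FI$ be the free rng on the set $I$, that is, the augmentation ideal of $\ZZ[x_a:a\in I]$. The rngs $F^{n+1}I$ form the standard simplicial resolution of $I$. Applying $\Gamma$ gives a simplicial group $\tG(I)$ with a map to $\Gamma(I)$. The functor $\tG$ preserves injections and filtered colimits. Call $I$ \emph{ind-free} if each of its finite subsets lies in a free subrng.

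\begin{lem}\label{lem:res}
(i) If $I$ is ind-free, then $\tG(I)\to\Gamma(I)$ is a weak equivalence.

(ii) If $I_\bullet\to I$ is a simplicial resolution of rngs, then the diagonal of $\tG(I_\bullet)$ maps to $\tG(I)$ by a weak equivalence.
\end{lem}
\begin{proof}
(i) For free $I$ the standard resolution has an extra degeneracy. In general, any finitely many simplices of $\tG(I)$ and elements of $\Gamma(I)$ come from one free subrng.

(ii) The map $I_\bullet\to I$ is a homotopy equivalence of simplicial sets. For fixed $n$, the functor $\Gamma F^{n+1}$ factors through sets, so it preserves this homotopy equivalence. Now pass to the diagonal.
\end{proof}

\begin{lem}\label{lem:indfree}
Let $\Lambda$ be a free abelian group of finite rank, with a homomorphism $|\cdot|:\Lambda\to\mathbb R_{>0}$ whose image is dense. Let $\mm_\Lambda\subset\ZZ[\Lambda]$ be spanned by the $m\in\Lambda$ with $|m|<1$. If $C$ is a localization of a polynomial ring $\ZZ[x]$ in any set of variables, then $\mm_\Lambda\otimes C$ is ind-free.
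\end{lem}
\begin{proof}
Absorbing the kernel of $|\cdot|$ into $C$, assume that $|\cdot|$ is injective. Any finite set of $m\in\Lambda$ with $|m|<1$ then lies in the monoid generated by a basis $e_i$ with all $|e_i|<1$. To see this, refine the hyperplanes $m^\perp$ to a complete regular fan. The functional $-\log|\cdot|$ lies on no rational hyperplane, so it is interior to a maximal cone. Take the dual basis of that cone.

Consider finitely many elements $m_j\otimes c_j$, and let $b$ be a common denominator of the $c_j$. Choose a basis as above for the $m_j$. The $C$-linear automorphism $e_i\mapsto be_i$ of $\mm_\Lambda\otimes C$ reduces us to the case $c_j\in\ZZ[x]$, of degrees $\le d$.

Choose $\delta\in\Lambda$ with $|\delta|<1$ and all $|m_j\delta^{-d}|<1$. Take a new basis $e_i$ for the elements $m_j\delta^{-l}$, $0\le l\le d$. Our elements lie in the free subrng generated by the $e_i$ and the products of $\delta$ with the variables $x$.
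\end{proof}

\subsection{Demazure schemes}

\begin{lem}\label{lem:dem}
Let $A$ be a ring and $h\in\Gamma(A)\cap E(A[T])$. There are a quasi-projective $\ZZ$-scheme $Y$, an element $\gamma\in\Gamma(\cO(Y))$, and morphisms $\Spec A\to\Aff^n_\ZZ\xrightarrow{\iota}Y$ such that:
\begin{itemize}
\item[(a)] $\gamma$ pulls back to $h$;
\item[(b)] $Y$ is covered by finitely many opens isomorphic to principal open subschemes of affine spaces over $\ZZ$;
\item[(c)] if $V$ is a valuation ring with fraction field $K$, then every $\xi\in Y(K)$ with $\gamma(\xi)\in\Gamma(V)$ extends to a point of $Y(V)$.
\end{itemize}
\end{lem}
\begin{proof}
We use the following facts about the loop group $G(-((T^{-1})))$ over $\ZZ$; see~\cite{F} and~\cite[\S11]{H}. Its affine Grassmannian $\mathrm{Gr}$ is ind-projective and contains $\Gamma$ as an open subfunctor. Let $\mathcal I$ be the Iwahori subgroup, and $\mathcal P_i$ the parahoric subgroups of the simple affine roots. Then $\mathcal P_i/\mathcal I=\mathbb P^1$, with sections over the two standard affine lines. So for any word the Demazure scheme
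$$D=\mathcal P_{i_1}\times^{\mathcal I}\cdots\times^{\mathcal I}\mathcal P_{i_l}/\mathcal I$$
is projective and covered by affine spaces. Multiplication maps it to $\mathrm{Gr}$.

Write $h$ as a product of root elements $x_\alpha(a_jT^{k_j})$. Replacing the $a_j$ by variables gives $e\in E(\ZZ[a_1,\ldots,a_n,T])$, and $w=e(T)e(0)^{-1}$ specializes to $h$. Every real affine root is conjugate to a simple one, and each simple reflection has a representative in some $\mathcal P_i(\ZZ)$. Hence $w$ is a product of elements of the groups $\mathcal P_i(\ZZ[a_1,\ldots,a_n])$. This defines $\iota:\Aff^n\to D$ for some word.

Let $Y\subseteq D$ be the preimage of $\Gamma$, and $\gamma$ the map $Y\to\Gamma$. Then (a) and (b) are clear, and (c) holds because $D$ is proper and $\mathrm{Gr}$ is separated.
\end{proof}

\section{Admissible functors on seminormed rings}\label{sec:adm}

The group $G$ plays no role in this section. ``Space'' means homotopy type. Limits and colimits of spaces are homotopy limits and colimits.

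\subsection{The setting}
A \emph{seminormed ring} is a ring $A$ with a function $|\cdot|:A\to\mathbb R_{\ge0}$ such that
$$|0|=0,\quad|1|\le1,\quad|a-b|\le\max(|a|,|b|),\quad|ab|\le|a||b|.$$
Morphisms do not increase the seminorm. Quotients and filtered colimits carry the infimum seminorm. We call $A$ \emph{null} if $|1|<1$; then $|\cdot|=0$. Apart from ultraproducts, all seminormed rings are \emph{countable}.

Put $\gr A=\bigoplus_{c>0}A^{\le c}/A^{<c}$. An element $a$ with $|a|\ne0$ has a leading form $\tilde a\in\gr A$ of degree $|a|$. A \emph{graded field} is a non-zero graded ring whose non-zero homogeneous elements are invertible. Homogeneous polynomials in one variable over a graded field admit division with remainder, hence unique factorization.

An element $y$ is \emph{multiplicative of size $\rho>0$} if $|ya|=\rho|a|$ for all $a$. This holds, with $\rho=|y|$, if $\tilde y$ is invertible.

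Let $A[z]_r$ and $A[z^{\pm1}]_r$ carry the seminorm $|\sum a_iz^i|=\max|a_i|r^i$. For $r=0$ both symbols mean $A[z]$ with the seminorm $|a_0|$. Suppose $r>0$ and $\phi\in A[z]_r$ is monic of degree $n$ with $|\phi|\le r^n$. Considering the last index at which $|f|$ is attained, we see that $|\phi f|=r^n|f|$, and that this value is attained at an index $\ge n$. Thus
\begin{equation}\label{eq:monic}
\phi\text{ is multiplicative of size }r^n,\qquad A[z]_r/\phi=\bigoplus_{j<n}Az^j\ \text{ isometrically}.
\end{equation}

For $y\in A$ and $J=[r,r']$, let $A\la y;J\ra$ be the universal seminormed $A$-algebra in which $|y|\le r'$ and, if $r>0$, $y$ is invertible with $|y^{-1}|\le r^{-1}$. Its underlying ring is $A$ if $r=0$, and $A_y$ otherwise. These operations commute with each other, with quotients and with filtered colimits. For $J=\{r\}$ we have
$$A\la y;r\ra=A[z^{\pm1}]_r/(y-z).$$
If $r>0$ and $|y|\le r$, its seminorm is
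\begin{equation}\label{eq:loc}
|a/y^n|=\inf_k|ay^k|\,r^{-n-k}.
\end{equation}

Fix a non-principal ultrafilter on $\mathbb N$. The \emph{ultraproduct} of seminormed rings $A_n$ consists of the sequences with $\lim|a_n|<\infty$, modulo equality almost everywhere. Its seminorm is $\lim|a_n|$.

\subsection{Admissible functors}
Let $\cF$ be a contravariant functor from closed subintervals of $[0,\rho]$, points included, to spaces. Call it \emph{continuous} if $\cF(r)=\varinjlim\cF(J_n)$ whenever the $J_n$ decrease to $\{r\}$. Put
$$\check H(\cF)=\varinjlim\ \cF([r_0,r_1])\times_{\cF(r_1)}\cdots\times_{\cF(r_{n-1})}\cF([r_{n-1},r_n]),$$
the filtered colimit over subdivisions $0=r_0<\cdots<r_n=\rho$. The functor $\check H$ preserves finite limits.

\begin{lem}\label{lem:int}
Let $\cF$ and $\cF'$ be continuous.

(i) If all $\cF(r)$ are non-empty, and they are connected for a dense set of $r$, then $\check H(\cF)$ is non-empty.

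(ii) A map $\cF\to\cF'$ that is an equivalence at all points induces an equivalence on $\check H$.
\end{lem}
\begin{proof}
(i) By continuity and compactness, $\cF$ is non-empty on all sufficiently short intervals. Take a fine subdivision whose interior nodes lie in the dense set.

(ii) A lifting problem for $\check H(\cF)\to\check H(\cF')$ against $S^{n-1}\subset D^n$ comes from one subdivision. On subintervals of its pieces, the spaces of solutions form a continuous functor that is contractible at points. As in (i), solutions exist on the pieces of a refinement, and they glue.
\end{proof}

A functor $\cS$ from seminormed algebras over a fixed seminormed ring to spaces is \emph{admissible} if:
\begin{itemize}
\item[(A1)] it preserves sequential colimits;
\item[(A2)] for $y\in A$ multiplicative of size $\rho$, the map $\cS(A)\to\check H\bigl(J\mapsto\cS(A\la y;J\ra)\bigr)$, where $J\subseteq[0,\rho]$, is an equivalence;
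\item[(A3)] $\cS(A)$ is contractible if every $a\in A$ with $|a|\ne0$ is invertible with $|a^{-1}|=|a|^{-1}$. This includes null rings.
\end{itemize}

Call $A$ \emph{good} if $\cS(A)\ne\emptyset$ for every admissible $\cS$ on $A$-algebras. Then every such $\cS(A)$ is contractible, because the null-homotopies of a given sphere in $\cS(A)$ again form an admissible functor.

\begin{lem}\label{lem:basic}
Let $\cS$ be admissible.

(i) If $\tilde w$ is invertible in $\gr A$, then $\cS(A)\simeq\cS(A\la w;|w|\ra)$.

(ii) If the algebra $B$ maps to an ultraproduct of algebras $A_n$ with $\cS(A_n)=\emptyset$, then $\cS(B)=\emptyset$.
\end{lem}
\begin{proof}
(i) There is $v$ with $|v|=|w|^{-1}$ and $|1-vw|<1$. So both rings become null after applying $\la w;r\ra$ with $r<|w|$, and they become equal for $r=|w|$. Use (A2), (A3) and Lemma~\ref{lem:int}(ii).

(ii) The algebra $B$ is a sequential colimit of algebras defined by finitely many generators, equations and inequalities $|f|\le c$, where the inequalities hold strictly in $B$ and include bounds on the generators. Each of these algebras maps to almost all $A_n$. Use (A1).
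\end{proof}

\subsection{Frames}
A family $y_1,\ldots,y_e\in A$ is \emph{regular}, with sizes $\rho_i$, if each $y_i$ is multiplicative of size $\rho_i$ on the quotient of $A$ by any set of the other $y_j$. Put $K=A/(y_1,\ldots,y_e)$. A regular family is \emph{strict} if $\gr A\to\gr K$ is onto. Equivalently, each element of $K$ of non-zero seminorm has a lift of the same seminorm. A strict family is a \emph{frame} if $\gr K$ is a graded field.

\begin{lem}\label{lem:pert}
Replace the member $y_1$ of a regular family by $y_1'$, where $|y_1'-y_1|\le\theta\rho_1$ and $0<\theta<1$. The new family is regular. With $K'$ the new quotient, for every $f\in A$,
\begin{equation}\label{eq:pert}
|f|_K=|f|_{K'}\quad\text{as soon as one of them exceeds }\theta|f|.
\end{equation}
In particular $\gr A\to\gr K$ and $\gr A\to\gr K'$ have the same kernel. If the old family is strict, so is the new one.
\end{lem}
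\begin{proof}
Let $D$ be the quotient of $A$ by some of $y_2,\ldots,y_e$. Clearly $y_1'$ is multiplicative of size $\rho_1$ on $D$. If $|f-y_1h|\le|f|$ in $D$, then $\rho_1|h|\le|f|$, so $|f-y_1'h|\le\max(|f-y_1h|,\theta|f|)$. By symmetry this proves \eqref{eq:pert} for the quotients $D/y_1$ and $D/y_1'$ of $D$, and hence as stated.

Let $y_i$, $i\ge2$, be one of the members not killed in $D$. An element of $D/y_1'$ of seminorm $c>0$ has a lift $f$ with $\theta|f|<c$. Then $|f|_{D/y_1}=c$, so $|y_if|_{D/y_1}=\rho_ic>\theta|y_if|$. Thus $|y_if|_{D/y_1'}=\rho_ic$, which proves regularity.

Similarly, lift an element of $K'$ of seminorm $c>0$ to $f\in A$ with $\theta|f|<c$. If the old family is strict, there is $u$ with $|u|=c$ and $|f-u|_K<c$. Then $|f-u|_{K'}<c$ by \eqref{eq:pert}.
\end{proof}

\begin{lem}\label{lem:stab}
Let $y_1,\ldots,y_e$ be regular in $A$.

(i) If $c>0$ and $|w|\le c$, the family is regular in $A\la w;c\ra$. If it is strict and $w$ is multiplicative of size $c$ on $K$, it stays strict, and $\gr K$ is replaced by $(\gr K)[\tilde w^{-1}]$.

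(ii) For $0\le r\le\rho_1$, the family $y_2,\ldots,y_e$ is regular in $A\la y_1;r\ra$.
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:loc}, and it gives (ii) for $r=\rho_1$. For $r<\rho_1$, replace $y_1$ by $y_1-z$ in $A[z^{\pm1}]_r$ and use Lemma~\ref{lem:pert}.
\end{proof}

Write $B^\flat=B/(y_2,\ldots,y_e)$.

\begin{lem}\label{lem:circle}
Let $y,y_2,\ldots,y_e$ be a frame in $A$, with $y$ of size $\rho$. Put $k=\gr K$ and $A_r=A\la y;r\ra$, where $0\le r<\rho$.

(i) The family $y_2,\ldots,y_e$ is strict in $A_r$. The ring $\gr A_r^\flat$ is $k$ if $r=0$, and otherwise is $k[z^{\pm1}]$ with $z$ of degree $r$. If $f\in A^\flat[z]_r$ has the same non-zero seminorm as its image $\bar f\in K[z]_r$, then the leading form of $f(y)$ is that of $\bar f$.

(ii) Let $r>0$, and let $\tilde\phi\ne z$ be a monic homogeneous irreducible polynomial in $k[z]$. Lift it to a monic $\phi\in A[z]_r$ with $|\phi|=r^{\deg\phi}$. Then $\phi(y),y_2,\ldots,y_e$ is a frame in $A_r$, with graded field $k[z]/\tilde\phi$.
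\end{lem}
\begin{proof}
(i) The given family is strict in $A[z^{\pm1}]_r$, with quotient $K[z^{\pm1}]_r$. Replace $y$ by $y-z$ and apply Lemma~\ref{lem:pert}. For the last assertion do the same with $A^\flat$ in place of $A$.

(ii) Apply \eqref{eq:monic} to the quotients of $A$ by subfamilies. It shows that $\phi,y,y_2,\ldots,y_e$ is a frame in $A[z]_r$ with graded field $k[z]/\tilde\phi$. Invert $z$ using Lemma~\ref{lem:stab}(i), and replace $y$ by $y-z$.
\end{proof}

We call the frame in (ii) a \emph{successor of degree $\deg\phi$} of the given one.

\subsection{The main proposition}

\begin{prop}\label{prop:frame}
If $y_1,\ldots,y_e$ is a frame in $A$ and $0\le r_i<\rho_i$, then $A\la y_1;r_1\ra\cdots\la y_e;r_e\ra$ is good.
\end{prop}
\begin{proof}
We use induction on $e$. If $e=0$, invert the elements of non-zero seminorm one at a time, and use Lemma~\ref{lem:basic}(i), (A1) and (A3).

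Let $e\ge1$. Put $B^\sharp=B\la y_2;r_2\ra\cdots\la y_e;r_e\ra$. We denote a frame $y,y_2,\ldots,y_e$ in $B$ by $(B;y)$; the sizes $\rho_2,\ldots,\rho_e$ stay fixed. The induction hypothesis says:
\begin{equation}\label{eq:ind}
\text{if }y_2,\ldots,y_e\text{ is a frame in }B,\text{ then }B^\sharp\text{ is good.}
\end{equation}

Suppose that $\cS(A_{r_1}^\sharp)=\emptyset$ for an admissible $\cS$. Call an $A_{r_1}^\sharp$-algebra \emph{bad} if $\cS$ is empty on it. Any algebra mapping to a bad one is bad. Call a frame $(B;y)$ in an $A_{r_1}$-algebra bad if $B_r^\sharp$ is bad for some $r$ less than the size of $y$.

\smallskip
\emph{Step 1. If $(B;y)$ is a frame and $B_r^\sharp$ is bad, with $r$ less than the size of $y$, then some successor $(B_r;\phi(y))$ is bad.}

We have $r>0$ by Lemma~\ref{lem:circle}(i) and \eqref{eq:ind}. List lifts $\phi_1,\phi_2,\ldots$ of all the polynomials in Lemma~\ref{lem:circle}(ii). Put $c_i=r^{\deg\phi_i}$, $C_0=B_r$ and $C_i=C_{i-1}\la\phi_i(y);c_i\ra$. By Lemma~\ref{lem:stab}(i), each $(C_{i-1};\phi_i(y))$ is a frame, and $y_2,\ldots,y_e$ is a frame in $\varinjlim C_i$. By \eqref{eq:ind} and (A1), there is an $i$ such that $C_{i-1}^\sharp$ is bad and $C_i^\sharp$ is not.

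By Lemma~\ref{lem:stab}(ii), $\phi_i(y)$ is multiplicative on $C_{i-1}^\sharp$. For all but countably many $c<c_i$, no positive power of $c$ is a degree occurring in the graded field of $(C_{i-1};\phi_i(y))$. For these $c$, Lemma~\ref{lem:circle}(i) and \eqref{eq:ind} show that $C_{i-1}\la\phi_i(y);c\ra^\sharp$ is good. By (A2) and Lemma~\ref{lem:int}(i), this ring is therefore bad for some $c\le c_i$. Since $C_i^\sharp$ is not bad, $c<c_i$. Hence $B_r\la\phi_i(y);c\ra^\sharp$ is bad.

\smallskip
\emph{Step 2. Let $(B;y)$ be bad, with $y$ of size $\rho$. There is a frame $(B';y')$ in a $B$-algebra, with $y'$ of size $\rho$ and $|y'-y|<\rho$, that has a bad successor of degree $\ge2$.}

Fix $r_0<\rho$ with $B_{r_0}^\sharp$ bad. Consider the triples $(B',y',r)$ in which $(B';y')$ is a frame in a $B$-algebra, $y'$ has size $\rho$, $|y'-y|\le r_0$, $r\le r_0$, and $B'\la y';r\ra^\sharp$ is bad. We claim that the infimum $t$ of these $r$ is attained.

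Take triples $(B^{(n)},y^{(n)},t_n)$ with $t_n\to t$. Let $B^*$ be the ultraproduct of the $B^{(n)}$, and $y'=(y^{(n)})$. To compute the seminorm of $f$ modulo a multiplicative element of size $\sigma$, one only needs multipliers of seminorm $\le|f|/\sigma$. By induction, the quotient of $B^*$ by any subfamily of $y',y_2,\ldots,y_e$ therefore maps onto the ultraproduct of the corresponding quotients, preserving seminorms. So this family is regular and strict.

It is also a frame. Indeed, if $|w||v|=1$ and $|1-wv|<1$, multiplying $v$ by a truncated geometric series achieves $|1-wv|<1/2$, and this bound survives in the ultraproduct.

Choose a countable $B$-subalgebra $B'\subseteq B^*$ containing $y'$ and closed under choices of the following witnesses: multipliers approximating the quotient seminorms, lifts of equal seminorm, and approximate inverses. Then $(B';y')$ is a frame. The algebra $B'\la y';t\ra^\sharp$ maps to the ultraproduct of the $B^{(n)}\la y^{(n)};t_n\ra^\sharp$, so it is bad by Lemma~\ref{lem:basic}(ii). This proves the claim.

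By Step 1, $B'\la y';t\ra$ carries a bad successor, given by some $\phi$. Suppose $\phi=z-a$. Then $|a|=t\le r_0$, so $(B';y'-a)$ is a frame by Lemma~\ref{lem:pert}. Moreover $B'\la y'-a;c\ra^\sharp$ is bad for some $c<t$. This contradicts the choice of $t$, so $\deg\phi\ge2$.

\smallskip
\emph{Step 3. Orders.} Let $(B;y)$ be a frame with quotient $K$. Say that $w\in B$ has \emph{order $m$} if
$$|w-uy^m|_{B^\flat}<|u|\rho^m\quad\text{for some $u\in B$ with }|u|=|u|_K\ne0 .$$
In a successor $(B_r;\phi(y))$, every $w$ of non-zero seminorm in $B_r^\flat$ has an order, namely the multiplicity of $\tilde\phi$ in $\tilde w\in k[z^{\pm1}]$.

An element of order $m$ in $(B;y)$ has order $m$ in the frame $(B';y')$ of Step 2. Indeed, choose $v\in B$ with $|v|=|u|^{-1}$ and $|1-uv|_K<1$. By \eqref{eq:pert}, the last inequality also holds in $B'/(y',y_2,\ldots,y_e)$, so $u$ keeps its seminorm there. Also $|uy^m-uy'^m|<|u|\rho^m$.

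Next, suppose $w$ has order $m$ in $(B;y)$ and $0<r<\rho$. We show that its leading form in $\gr B_r^\flat$ is a non-zero polynomial in $z$ of degree $\le m$. Fix $\epsilon>0$. By strictness, each $a\in B^\flat$ can be written as $c+ya'$, where $|a'|\le|a|/\rho$ and either $|c|=|c|_K$ or $|c|<\epsilon$. Do this $m$ times, starting from $w-uy^m$. We get $w=f(y)$ in $B^\flat$, where
$$f=c_0+\cdots+c_{m-1}z^{m-1}+(u+a_m)z^m,\qquad|a_m|<|u|.$$
For small $\epsilon$, the seminorms of $f$ in $B^\flat[z]_r$ and $K[z]_r$ coincide. Lemma~\ref{lem:circle}(i) gives the assertion.

Consequently, in a successor of degree $\ge2$, $w$ has an order $\le m/2$. If $m=0$, its leading form in $\gr B_r^\flat$ is invertible.

\smallskip
\emph{Step 4. Conclusion.} Step 1 gives a bad successor of $(A;y_1)$. Repeating Step 2, we obtain a chain $D_1\to D_2\to\cdots$ of rings carrying bad successors. Let $D=\varinjlim D_n$. Then $D^\sharp$ is bad by (A1). The family $y_2,\ldots,y_e$ is regular in $D$, and $D^\flat$ is not null.

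Let $w\in D_n$ have non-zero seminorm in $D^\flat$. By Step 3 its order is at least halved at each later stage. So for large $l$, its leading form in $\gr D_l^\flat$ is invertible. This form lifts to $\gr D_l$, and its image in $\gr D^\flat$ is invertible, hence is the leading form of $w$ there. Thus $y_2,\ldots,y_e$ is a frame in $D$. This contradicts \eqref{eq:ind}.
\end{proof}

\subsection{Regular local rings}
Let $R$ be a countable regular local ring, $\pi$ a regular parameter, and $\lambda>0$ irrational. For an $R$-algebra $R'$, let $\mathcal A(R')=R'[\pi^{-1},s^{\pm1}]$. Give it the greatest seminorm for which $|R'|\le1$, $|\pi^{\pm1}|\le2^{\mp1}$ and $|s^{\pm1}|\le2^{\mp\lambda}$. If $\pi$ is not a zero divisor in $R'$, this is
$$\Bigl|\sum a_js^j\Bigr|=\max_j2^{-v(a_j)-\lambda j},$$
where $v$ is the $\pi$-adic order.

\begin{thm}\label{th:good}
The ring $\mathcal A(R)$ is good.
\end{thm}
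\begin{proof}
Let $\pi,y_1,\ldots,y_e$ be part of a regular system of parameters, generating a prime $\mathfrak p$. Let $0\le r_i<1$, and put
$$B(R')=\mathcal A(R')\la y_1;r_1\ra\cdots\la y_e;r_e\ra .$$
We prove that $B(R)$ is good by induction on $\dim R/\mathfrak p$. The theorem is the case $e=0$.

Regular sequences in $R$ are permutable. So the $y_i$ form a regular family of sizes $1$ in $\mathcal A(R)$, and it stays regular when any $a\in R\setminus\mathfrak p$ is added. If $\mathfrak p$ is maximal, the $y_i$ form a frame with graded field $(R/\mathfrak p)[\tilde\pi^{\pm1},\tilde s^{\pm1}]$, and Proposition~\ref{prop:frame} applies.

Otherwise, let $\cS$ be admissible on $B(R)$-algebras. We claim that
$$R_c\mapsto\cS(B(R_c))=\cS(B(R)\la c;1\ra)$$
is a Zariski sheaf. Its value on the zero ring is contractible. It therefore suffices to show that the square for $R_c,R_{ca},R_{cb},R_{cab}$ is cartesian whenever $a,b\in R$ generate the unit ideal of $R_c$; cf.~\cite[\S\S2.3, 3.2]{AHW}.

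If $a\in\mathfrak p$, then $|a|<1$. So the terms for $ca$ and $cab$ are contractible, and those for $c$ and $cb$ agree by Lemma~\ref{lem:basic}(i) or (A3). If $a\notin\mathfrak p$, it is multiplicative of size $1$ on all four rings, by Lemma~\ref{lem:stab}. By (A2) and Lemma~\ref{lem:int}(ii), we may check the square after applying $\la a;r\ra$. For $r<1$ argue as before. For $r=1$, inverting $a$ changes nothing. This proves the claim.

The stalk at a non-maximal prime $\mathfrak q$ is $\cS(B(R_{\mathfrak q}))$. It is contractible: by induction if $\mathfrak q\supseteq\mathfrak p$, and because $B(R_{\mathfrak q})$ is null otherwise. On a Noetherian space of finite dimension, equivalences of sheaves are detected on stalks~\cite[\S7.2]{HTT}. So, for a further regular parameter $y_{e+1}$, the space $\cS(B(R)\la y_{e+1};1\ra)$ is contractible. For $r<1$, the space $\cS(B(R)\la y_{e+1};r\ra)$ is contractible by induction. Now (A2) and Lemma~\ref{lem:int}(i) give $\cS(B(R))\ne\emptyset$.
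\end{proof}

\section{Lifting to polynomial rings}\label{sec:lift}

\subsection{Statement}
Let $L$ be the free abelian group on $\varpi$ and $s$, with $|\varpi|=1/2$ and $|s|=2^{-\lambda}$. Put $\mm=\mm_L$. Give $Z=\ZZ[L]$ the seminorm equal to the largest $|m|$ among the monomials $m$ that occur. All seminormed rings in this section are $Z$-algebras.

\begin{thm}\label{th:lift}
Let $A$ be a good seminormed $Z$-algebra. Then every element $h\in\Gamma(A^{<1})\cap E(A[T])$ lifts to $\Gamma(FA^{<1})$.
\end{thm}

For a map of rngs $I\to I'$, let $\Xi(I\to I')$ be the homotopy quotient of $\tG(I')$ by $\tG(I)$, modelled by the bar construction. It is the homotopy fibre of the map of classifying spaces $\BB\tG(I)\to\BB\tG(I')$. Put
$$\Phi(A)=\Xi(A^{<1}\to A).$$
We compare $\Phi$ with its localization on the Berkovich spectrum.

\subsection{Descent along an interval}

\begin{lem}\label{lem:Phi}
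The functor $\Phi$ satisfies (A1) and (A2).
\end{lem}
\begin{proof}
Condition (A1) is clear. Let $y\in A$ be multiplicative of size $\rho$, and write $A_J=A\la y;J\ra$. As a ring, $A_J$ is $A$ if $0\in J$, and $A_y$ otherwise. So (A2) is trivial for $\BB\tG(A)$, and it remains to prove it for $\BB\tG(A^{<1})$.

\smallskip
\emph{The free case.} Let $P=Z[y]_\rho[x]$, where $x$ is a set of variables of seminorm $1$. The rng $P_J^{<1}$ is spanned by the monomials $my^jx^\nu\in P_J$ with $|m|r^j<1$ for all $r\in J$. Put $\cG(J)=\Gamma(P_J^{<1})$. Then $\cG(J\cup J')=\cG(J)\cap\cG(J')$ for overlapping intervals. We claim that
\begin{equation}\label{eq:cartan}
\cG(r)=\cG([0,r])\cdot\cG([r,\rho])\qquad(0<r<\rho).
\end{equation}

Let $\gamma\in\cG(r)$. Choose $m\in L$ with $r'=|m|\le r$ and $\gamma\in\cG([r',r])$, and put $z=y/m$. Take $\epsilon\in L$ with $|\epsilon|<1$ close to $1$. Then $\gamma\in G(B_0[T][z^{\pm1}],\epsilon)$ for a finitely generated subring $B_0\subset Z^{\le1}[x]$ containing $\epsilon$. Choose $k$ with $|\epsilon|^k\rho\le r'$. Lemma~\ref{lem:split} gives $\gamma=\gamma_1\gamma_2$ with $\gamma_1\in\cG([0,r'])$ and $\gamma_2\in\cG([r',\rho])$. Since also $\gamma_1=\gamma\gamma_2^{-1}\in\cG([r',r])$, we obtain \eqref{eq:cartan}.

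Given a subdivision and elements $\gamma_i\in\cG(r_i)$, $0<i<n$, there are $g_i\in\cG([r_{i-1},r_i])$ with $\gamma_i=g_i^{-1}g_{i+1}$. To find them, start with $g_1=1$. Given $g_1,\ldots,g_i$, factor $g_i\gamma_i=\alpha\beta$ by \eqref{eq:cartan}, multiply $g_1,\ldots,g_i$ on the left by $\alpha^{-1}$, and put $g_{i+1}=\beta$. Thus
\begin{equation}\label{eq:trans}
\prod_i\cG([r_{i-1},r_i])\text{ acts transitively on }\prod_{0<i<n}\cG(r_i),\text{ with stabilizer }\cG([0,\rho]).
\end{equation}

The rng $P_J^{<1}$ is ind-free if $J$ is a point or $[0,\rho]$. For $J=\{r\}$ with $r>0$, apply Lemma~\ref{lem:indfree} to $L\times y^{\ZZ}$. In the other cases it is the increasing union of the rngs $\mm\otimes\ZZ[y/m,x]$ with $|m|>\max J$, and the same lemma applies.

\smallskip
\emph{The general case.} Choose a simplicial resolution $C_\bullet\to A^{\le1}$ by countable polynomial algebras over $(Z[y]_\rho)^{\le1}$. Put $P_\bullet=C_\bullet[\varpi^{-1}]$. Each $P_n$ is of the form just considered, with $P_n^{\le1}=C_n$. Since $P_n^{<c}=\bigcup_{|m|<c}mC_n$, and likewise for $A$, the map $P_\bullet^{<c}\to A^{<c}$ is a resolution for all $c>0$.

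Let $B$ be $A$ or $P_n$, and let $D=B[z^{\pm1}]_r$ with $0\le r\le\rho$. The element $y-z$ is not a zero divisor in $D$. It is multiplicative of size $\rho$: this is clear for $r<\rho$, and follows from \eqref{eq:monic} for $r=\rho$. So there are natural exact sequences
$$0\to D^{<1/\rho}\xrightarrow{\,y-z\,}D^{<1}\to B\la y;r\ra^{<1}\to0 .$$
Hence $P_{\bullet,J}^{<1}\to A_J^{<1}$ is also a resolution when $J$ is a point.

Taking diagonals, consider the maps of continuous functors of $J$
$$\BB\tG(A_J^{<1})\longleftarrow\BB\tG(P_{\bullet,J}^{<1})\longrightarrow\BB\Gamma(P_{\bullet,J}^{<1}).$$
By Lemma~\ref{lem:res}, both are equivalences at points and at $[0,\rho]$. By Lemma~\ref{lem:int}(ii), it suffices to treat the third functor. For it, the fibre product attached to a subdivision is the homotopy quotient of the action \eqref{eq:trans}, now of simplicial groups. This action is transitive in each degree. So the homotopy quotient is the classifying space of the stabilizer, namely $\BB\Gamma(P_\bullet^{<1})$.
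\end{proof}

\subsection{The Berkovich spectrum}
Let $X=\mathcal M(A)$ be the compact Hausdorff space of multiplicative seminorms $|\cdot|_x\le|\cdot|$ with $|1|_x=1$~\cite{Be}. Taking kernels gives a continuous map $X\to\Spec A$. Let $\cO$ be the inverse image of the structure sheaf, and let $\cO^{<1}$ be the subsheaf of sections with $|a|_x<1$ everywhere.

Let $\Xi_X$ be the degreewise sheafification of $U\mapsto\Xi(\cO^{<1}(U)\to\cO(U))$. Its stalks are $\Xi(\cO_x^{<1}\to\cO_x)$. By geometric realization we view it as a sheaf of spaces in the sense of~\cite{HTT}. Let $\Psi(A)$ be its space of global sections. There is a natural map $\Phi\to\Psi$.

We use standard facts about sheaves of spaces on compact Hausdorff spaces~\cite[\S7.3]{HTT}. Sections over closed subsets satisfy descent for finite closed covers, turn decreasing intersections into colimits, and commute with filtered colimits of sheaves. Global sections do not change under pull-back to the product with a cube~\cite[\S A.2]{HA}.

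\begin{lem}\label{lem:Psi}
If $A$ is good, then $\Phi(A)\to\Psi(A)$ is an equivalence.
\end{lem}
\begin{proof}
We first check (A1) and (A2) for $\Psi$. The space $\mathcal M(B\la y;J\ra)$ is the closed subset $\{|y|_x\in J\}$ of $\mathcal M(B)$, with the restricted sheaves. So (A2) is descent for finite closed covers.

If $B=\varinjlim B_n$, then $X=\mathcal M(B)$ is the limit of the $X_n=\mathcal M(B_n)$. Comparing stalks degreewise, $\Xi_X$ is the colimit of the pull-backs of the $\Xi_{X_n}$. So for (A1) it suffices to show the following: for a sheaf on $X_0$, the sections of its pull-back to $X$ are the colimit of the sections over the $X_n$. Embed each $X_i$ in a cube $Q_i$. In $X_0\times\prod_{i>0}Q_i$, the closed subsets $X_n\times\prod_{i>n}Q_i$, embedded by the transition maps, decrease to $X$. The facts above give the assertion.

For a ring $B$ as in (A3), $\Phi(B)\simeq\Psi(B)$. Indeed, if $B$ is null, both spaces are contractible. Otherwise $B$ is local and $\mathcal M(B)$ is one point, with stalks $B$ and $B^{<1}$.

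Together with Lemma~\ref{lem:Phi}, this shows that the homotopy fibres of $\Phi\to\Psi$ over any given point of $\Psi(A)$ form an admissible functor on $A$-algebras. Its value on $A$ is contractible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lift}}
Choose $m\in L$ with $|m|<1$ and $h(m^{-1}T)\in\Gamma(A^{\le1})$. Apply Lemma~\ref{lem:dem} to $h(m^{-1}T)$. We obtain $Y$, $\gamma$, $\iota$ and a finite cover $Y=\bigcup U_i$ as in (b).

Let $X_i\subseteq X=\mathcal M(A)$ consist of the $x$ that map into $U_i$ and satisfy $|f|_x\le1$ for all $f\in\cO(U_i)$. This set is closed. Indeed, it is the preimage of the compact set $\mathcal M(\cO(U_i))$, formed with the trivial norm, in the analytification of $Y$, which is Hausdorff since $Y$ is separated. By Lemma~\ref{lem:dem}(c), applied to the valuation ring of each $x$, the $X_i$ cover $X$.

For a non-empty set $I$ of indices, let $X_I$ and $U_I$ be the corresponding intersections, and let $W_I=\iota^{-1}(U_I)$. Both $U_I$ and $W_I$ are affine open subschemes of affine spaces over $\ZZ$, hence principal. The ring $\cO(U_I)$ is generated by the $\cO(U_i)$, $i\in I$. So on $X_I$ there are compatible maps $\mm\otimes\cO(U_I)\to\cO^{<1}$ and $\mm\otimes\cO(W_I)\to\cO$. Put
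$$\mathcal H=\varprojlim_I\ \Xi\bigl(\mm\otimes\cO(U_I)\to\mm\otimes\cO(W_I)\bigr).$$
Descent for the cover by the $X_i$ gives a commutative diagram
$$\begin{array}{ccccc}
\tG(\mm\otimes\cO(\Aff^n))&&\longrightarrow&&\mathcal H\\
\downarrow&&&&\downarrow\\
\tG(A)&\longrightarrow&\Phi(A)&\longrightarrow&\Psi(A).
\end{array}$$

By Lemmas~\ref{lem:res}(i) and~\ref{lem:indfree}, $\tG$ may be replaced by $\Gamma$ throughout the top row. So $\iota^*\gamma(mT)$ determines a component of the upper left space. Its image in $\mathcal H$ is the base component: the restrictions of $\gamma(mT)$ to the groups $\Gamma(\mm\otimes\cO(U_I))$ give compatible paths to the base point.

Let $\tilde h\in\pi_0\tG(A)$ be the image of this component. It lies over $h\in\Gamma(A)$. By Lemma~\ref{lem:Psi}, it maps to the base component of $\Phi(A)$. Hence it comes from $\pi_0\tG(A^{<1})$. A vertex representing this class is the required element of $\Gamma(FA^{<1})$.\qed

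\section{Proof of the main theorem}

\subsection{Split groups}

\begin{prop}\label{prop:split}
Let $G$ be split, simply connected and almost simple of rank $\ge2$, and let $R$ be a regular local ring. Then $\Gamma(R)\subseteq E(R[T])$.
\end{prop}
\begin{proof}
We use induction on $\dim R$. The case of a field is contained in~\cite[Theorem 1.2]{St14}. Let $\dim R>0$ and $g\in\Gamma(R)$.

We may assume that $R$ is countable. Indeed, by the L\"owenheim--Skolem theorem $g$ is defined over a countable elementary subring $R_0$. It is local, and it is Noetherian because $IR\cap R_0=I$ for all its ideals. Its maximal ideal is generated by a regular sequence of length $\dim R$.

Choose a regular parameter $\pi$. By induction $g$ is elementary modulo $\pi$, so we may assume $g\in\Gamma(\pi R)$. By induction and (K1), $g\in E(R_\pi[T])$.

Choose an irrational $\lambda>0$ with $\lambda\deg g<1$. View $A=\mathcal A(R)$ as a $Z$-algebra via $\varpi\mapsto\pi$. Then $h=g(s^{-1}T)$ lies in $\Gamma(A^{<1})\cap E(A[T])$. By Theorems~\ref{th:good} and~\ref{th:lift}, $h$ lifts to $\Gamma(FA^{<1})$. A surjection $\ZZ[x]\to R$ from a polynomial ring induces a surjection $\mm\otimes\ZZ[x]\to A^{<1}$, through which the map from the free rng $FA^{<1}$ factors. So $h$ lifts to some $\gamma\in\Gamma(\mm\otimes\ZZ[x])$. We keep only the finitely many variables $x$ that occur in $\gamma$.

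The monomials $\varpi^is^j$ occurring in $\gamma-1$ satisfy $i+\lambda j>0$. Choose positive integers $k,n$ with $k/n$ so close to $\lambda$ that they all satisfy $ni+kj>0$. Put
$$\varpi=\tau^n,\qquad z=s/\tau^k,\qquad B=\ZZ[x,\tau,T].$$
Then $\gamma\in G(B[z^{\pm1}],\tau)$, and we apply Lemma~\ref{lem:split} with $\epsilon=\tau$.

After extending scalars to $\mathbb C$, let the $n$-th roots of unity act by scaling $\tau$ and fixing $x,s,T$. They fix $\gamma$ and scale $z$, so by uniqueness they fix $\gamma_+$. Take for $b$ the product of the conjugates of $b_0$. It is an invariant multiple of $b_0$ in $1+\tau^MB$. Then $\gamma_1$ and $\gamma_2$ are invariant. Since $B[z^{-1},\tau^kz]\subseteq B[s^{\pm1}]$, we get
$$\gamma=\gamma_1\gamma_2,\qquad\gamma_1\in\Gamma(\ZZ[x,\varpi^{\pm1},s]),\quad\gamma_2\in\Gamma(\ZZ[x,\varpi,s^{\pm1}]).$$

For large $l$, the element $\gamma_2(s^lT)$ lies in $G(\ZZ[x,\varpi,s,T])$. By~\cite[Corollary 1.2]{St20}, $G=E$ on polynomial rings over $\ZZ$. Hence $\gamma_2$ is elementary over $\ZZ[x,\varpi,s^{\pm1},T]$.

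Now specialize to $R$ and set $T=1$. We get $g(s^{-1})=g_1g_2$ with $g_1\in G(R_\pi[s])$ and $g_2\in E(R[s^{\pm1}])$. Then $g_1$ also lies in $G(R[s^{\pm1}])$, so $g_1\in G(R[s])$. By (K2), the class of $g(s^{-1})$ in $K_1^G(R[s^{-1}])$ comes from $K_1^G(R)$. It is trivial, since $g(0)=1$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Polynomial rings over $R$ are regular, so we may assume $n=1$. We must show that every $g\in G(R[X])$ with $g(0)=1$ is elementary. By Theorem~\ref{th:etale}, we may assume that $R$ is a strictly henselian regular local ring. Then $G$ is split, and all components of its root system have rank $\ge2$.

Over a normal Noetherian domain, the equality $G(R[X])=G(R)E(R[X])$ for a split reductive group follows from the same equality for the associated simply connected group~\cite[Lemma 3.5]{St20}. That group is a product of groups covered by Proposition~\ref{prop:split}.
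\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By~\cite[Lemma 3.3]{St14}, $K_1^G(R)=KV_1^G(R)$ whenever $K_1^G(R)=K_1^G(R[X])$.

For the second claim, let $k$ be the residue field. It suffices to show that every $g\in G(R[X^{\pm1}])$ with $g(1)=1$ has a class coming from $R$. We have $G(k[X^{\pm1}])=G(k)E(k[X^{\pm1}])$ by~\cite[Corollary 6.2]{St14}. So, after multiplying by an elementary element, $g$ reduces to $1$ over $k$. The group $G$ embeds in some $\mathrm{GL}_{N,R}$ by~\cite[Corollary 3.2]{Th}. By Lemma~\ref{lem:birk}, $g\in G(R[X])\,G(R[X^{-1}])$, and Theorem~\ref{th:main} applies to both factors.
\end{proof}

\end{document}
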